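# LOGARITHMIC STRONG APPROXIMATION OF THE CURRENT ACROSS A CHARACTERISTIC FOR INDEPENDENT RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

The current of independent random walks across a characteristic has fluctuations of order $t^{1/4}$ and a self-similar Gaussian limit. We couple the current with this limit so that the two differ by $O(\log t)$, and we show that no coupling does better. The jumps need only $5/2$ moments, and the number $5/2$ cannot be lowered. For i.i.d. initial occupations of finite variance we find the exact condition for such a coupling to exist. When the occupations have three moments, the rate in Seppäläinen's functional limit theorem, in the uniform Wasserstein distance, is exactly $n^{-1/4}\log n$. When they have an exponential moment, the whole space-time height function is within a logarithm of the additive stochastic heat equation.

## 1. Introduction

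Let independent random walks with mean velocity $b$ move on $\mathbf Z$, and let $Y(t)$ be the net number of them that an observer of velocity $b$ has overtaken by time $t$. Seppäläinen [15, Theorem 2.2] proved that $n^{-1/4}Y(n\,\cdot)$ converges weakly to a Gaussian process $Z$. In equilibrium $Z$ is fractional Brownian motion with Hurst parameter $1/4$. He assumed an exponential moment for the jumps and six moments for the initial occupations. Kumar [9] extended the theorem to a space-time process, assuming twelve moments. Related limits are known for colliding particles [4], symmetric exclusion [11], long jumps [7] and random environments [12]. These are theorems on convergence in distribution, and we know of no earlier rate of convergence for the processes of [15] and [9].

For sums of i.i.d. variables, the final form of the invariance principle is the theorem of Komlós, Major and Tusnády [10]. The walk can be kept within $O(\log t)$ of a Brownian motion, and an exponential moment is needed for this. We prove the corresponding statement for the current:
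$$Y(t)=Z(t)+O(\log t).$$
The logarithm is again optimal, but the moment conditions are much weaker. The threshold for the jumps is $5/2$, and the initial occupations need only slightly more than a variance.

The proof has three parts. First, each jump is announced in advance by a Skorokhod embedding, which turns the dynamical noise into a continuous martingale. Second, the bracket of this martingale is factorized so that one white noise approximates it at all space-time points. Third, the non-Gaussian part of the initial data is absorbed, site by site, into the dynamical noise.

Eldan, Mikulincer and Zhai [5] obtained Gaussian couplings by embedding a sum in a continuous martingale and comparing brackets, and we follow that plan. They compare symmetric square roots, which suits the Euclidean norm. For the uniform norm we use a nonsymmetric factorization, a heat-kernel form of Bony's paraproduct [2]. The lower bound $\log t$ rests on the Erdős–Rényi phenomenon [6], as it does for sums.

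Section 2 states the results. Section 3 couples the dynamical noise, Section 4 treats the initial data, and Section 5 proves the lower bounds. Positive constants $c,C$ may change between occurrences and depend only on the data in the assumptions. We write $[x]$ for the integer part, and $\varphi_w$ for the centered normal density with variance $w$.

## 2. The random walk model

Let $p$ be a probability kernel on $\mathbf Z$, and put $b=\sum zp(z)$ and $\kappa=\sum z^2p(z)$. Throughout, $2\le q\le 5/2$ and $2\le m\le3$.

**Assumption A($q$).** $\kappa>0$ and $\sum_z|z|^qp(z)<\infty$.

Let $bt+X(t)$ be the continuous-time walk from $0$ with jump rates $p$, so that $X$ is centered. The initial occupations $\eta(y)$, $y\in\mathbf Z$, define a height function by $\sigma_0(0)=0$ and $\sigma_0(y)-\sigma_0(y-1)=\eta(y)$. Functions on $\mathbf Z$ are extended to $\mathbf R$ through the integer part.

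Particle $i\in\mathbf Z$ starts at $x_i=\inf\{y:\sigma_0(y)\ge i\}$; labels with $x_i=\pm\infty$ play no role. Its position at time $t$ is $x_i+bt+X_i(t)$, where the $X_i$ are independent copies of $X$, independent of $\eta$. The height at time $t$ is
$$\sigma_t(x)=\sum_i\big(\mathbf 1\{x_i+bt+X_i(t)\le x\}-\mathbf 1\{x_i\le0\}\big).$$
The law of $\eta$ may depend on a scaling parameter $n$.

**Assumption B($m$).** The $\eta(y)$ are independent. There are constants $\rho>0$, $v\ge0$ and $A_0$ such that, for all $n$ and $y$,
$$E\eta(y)^m\le A_0,\qquad |E\sigma_0(y)-\rho y|\le A_0\Big(1+\frac{y^2}n\Big),\qquad |\operatorname{Var}\eta(y)-v|\le A_0\frac{1+|y|}n .$$

This is a quantitative counterpart of Assumption C of [15]. It covers the random and deterministic Examples 2.1 and 2.2 of [15] when the profiles are locally Lipschitz and $\rho_0(\bar y)>0$, once the site $[n\bar y]$ is moved to the origin. By *i.i.d. data* we mean i.i.d. occupations whose law does not depend on $n$, with mean $\rho>0$ and variance $v<\infty$.

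Set
$$Y(t,x)=\sigma_t(x+bt)-\rho x,\qquad Y(t)=Y(t,0).$$
Then $Y(nt)$ is the process $Y_n(t)$ of [15]. Let $W$ be a space-time white noise and $B$ an independent two-sided Brownian motion. Define
$$Z^d(t,x)=\sqrt{\rho\kappa}\int_0^t\!\!\int\varphi_{\kappa(t-s)}(x-y)\,W(ds,dy),\qquad Z(t,x)=Z^d(t,x)+\sqrt v\,(\varphi_{\kappa t}*B)(x).$$
The process $Z(t)=Z(t,0)$ is the limit found in [15]. Its covariance is
$$EZ(s)Z(t)=\sqrt{\frac\kappa{2\pi}}\Big\{\rho\big(\sqrt{s+t}-\sqrt{|t-s|}\big)+v\big(\sqrt s+\sqrt t-\sqrt{s+t}\big)\Big\}.\tag{2.1}$$
We measure the rate of convergence by
$$d_n=\inf E\sup_{0\le t\le1}|n^{-1/4}Y(nt)-Z(t)|=n^{-1/4}\inf E\sup_{0\le t\le n}|Y(t)-Z(t)|,$$
where the infima run over all couplings.

**Theorem 2.1.** *Assume* A($q$) *and* B($m$) *with $m>2$. For large $n$,*
$$c\,n^{-1/4}\log n\le d_n\le C\big(n^{-(q-2)/2}+n^{-(m-2)/4}\big)\log n .$$
*In particular, if $q=5/2$ and $m=3$, then $d_n$ has exact order $n^{-1/4}\log n$.*

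The next theorem gives one coupling for all times.

**Theorem 2.2.** *Assume* A($5/2$) *and i.i.d. data. There is a coupling under which $Y(t)-Z(t)=O(\log t)$ almost surely as $t\to\infty$ if and only if*
$$\sum_{j\ge1}\Big(E\big[\eta(0)^2;\ \eta(0)>2^j\big]\Big)^2<\infty.\tag{2.2}$$

By Minkowski's inequality, (2.2) holds if $E[\eta(0)^2\sqrt{\log(1+\eta(0))}]<\infty$. For Poisson occupations the theorem places the equilibrium current within $O(\log t)$ of a fractional Brownian motion.

We turn to the full height function. The process studied in [9] is a rescaling of $Y(t,x)-Y(0,x)$.

**Theorem 2.3.** *Assume* A($5/2$) *and i.i.d. data. If $Ee^{a\eta(0)}<\infty$ for some $a>0$, then for each $n\ge3$ there is a coupling with*
$$P\Big\{\sup_{0\le t\le n,\ |x|\le n}|Y(t,x)-Z(t,x)|>C\log n\Big\}\le Cn^{-2}.$$
*Conversely, such couplings exist only if $\eta(0)$ has an exponential moment.*

The last theorem collects the lower bounds.

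**Theorem 2.4.** *Assume* A($2$) *and* B($2$).

(a) *Under every coupling, $P\{\sup_{t\le n}|Y(t)-Z(t)|\ge c\log n\}\ge1-Cn^{-1/10}$.*

(b) *Suppose that for each $\varepsilon>0$ there are couplings with $P\{\sup_{t\le n}|Y(t)-Z(t)|\le n^\varepsilon\}\to1$. Then* A($q$) *holds for all $q<5/2$.*

(c) *For i.i.d. Poisson data, $d_n\ge c\sum_{|z|\ge\sqrt n}z^2p(z)-Cn^{-1/2}$.*

(d) *For i.i.d. data with a moment of order above $2$, under* A($5/2$),
$$d_n\ge cE\big[\eta(0)^2;\ \eta(0)\ge Cn^{1/4}\big]-Cn^{-1/4}\log n .$$

By (a), no logarithmic error bound above can be replaced by $o(\log)$. By (b), $5/2$ cannot be replaced by a smaller number. Applied to laws with power tails, (c) and (d) show that both exponents in Theorem 2.1 are optimal over their whole ranges.

*Remark about borderline cases.* We do not determine which kernels with all moments below $5/2$, but no moment of order $5/2$, allow a logarithmic error. Nor do we claim that the factor $\log n$ in Theorem 2.1 is needed when $q<5/2$ or $m<3$.

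## 3. Coupling of the dynamical noise

Assume A($q$). Let $T\ge3$, $\lambda=\log T$ and $M=T^{(5-2q)/4}$. In the main case $q=5/2$ we have $M=1$. We shall use the elementary bounds
$$\sum_{|z|\le T}|z|^{5/2}p(z)\le CM^2,\qquad\sum_zz^2(|z|\wedge\sqrt T)^{1/2}p(z)\le CM,\tag{3.1}$$
$$\int\min(1,a|k|)^2\min(T,k^{-2})\,dk\le C(a\wedge\sqrt T),\qquad a>0.\tag{3.2}$$

### 3.1. Smoothing and the main estimate

Write $Ee^{ikX(u)}=e^{-u\psi(k)}$. Then $|\psi'(k)|\le\kappa|k|$ and $|\psi''|\le\kappa$. Fix $k_0\in(0,1]$ such that $\operatorname{Re}\psi(k)\ge\kappa k^2/4$ for $|k|\le k_0$. Fix an even, strictly positive Schwartz density $\chi$ with Fourier transform supported in $[-k_0,k_0]$. Let $\zeta$ be an independent variable with density $\chi$, and let $\chi_u$ be the density of $X(u)+\zeta$.

Put $\omega_\ell(y)=\ell^{-1}(1+|y|/\ell)^{-2}$. For $0\le j\le3$ and $u,w\ge0$,
$$|(\varphi_w*\chi_u)^{(j)}(y)|\le C\ell^{-j}\omega_\ell(y),\qquad\ell=\sqrt{1+u+w}.\tag{3.3}$$
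This follows by Fourier inversion, because the transform of this derivative is bounded by $C\ell^{-j}e^{-c\ell^2k^2}$, and its second derivative by $C\ell^{2-j}e^{-c\ell^2k^2}$.

Let $\epsilon_1(k)=\sum z^2\min(1,|kz|)p(z)$. Then $|\psi(k)-\kappa k^2/2|\le Ck^2\epsilon_1(k)$ and $\epsilon_1(k)\ge\kappa\min(1,|k|)$. Hence, for all real $k$ and $j=0,1$,
$$\big|(u\partial_u)^j\big(\hat\chi_u(k)-e^{-\kappa uk^2/2}\big)\big|\le C\epsilon_1(k)\min\big(1,|k|\sqrt{1+u}\big)e^{-cuk^2}.\tag{3.4}$$
Minkowski's inequality, (3.1) and (3.2) give
$$\int\epsilon_1(k)^2\min(T,k^{-2})\,dk\le CM^2.\tag{3.5}$$

In the rest of this section the starting points $x_i$ are deterministic, with at most $K$ per site, and $F(y)=\sigma_0(y)-\rho y$. For a space-time point $(t,x)$, called a *target*, define
$$L=\sqrt{1+t},\qquad\Lambda=\Lambda(t,x)=\sup_y\frac{L^{1/4}|F(y)-F(x)|}{(L+|y-x|)^{3/4}},$$
$$g_s(y)=P\{y+X(t-s)+\zeta\le x\},\qquad f_s(y)=g_s'(y)=-\chi_{t-s}(x-y),\qquad s\le t.$$
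With $P_uf(y)=Ef(y+X(u))$ we have $f_r=P_{s-r}f_s$ for $r\le s$. The process $g_s(x_i+X_i(s))$ is a martingale.

**Proposition 3.1.** *Let $0\le s_0<s_1\le T$, and fix finitely many targets with $s_0\le t\le T$. For each target put $t'=t\wedge s_1$ and*
$$R_i=g_{t'}(x_i+X_i(t'))-g_{s_0}(x_i+X_i(s_0)).$$
*There is a white noise $W$ on $[s_0,s_1]\times\mathbf R$ such that, for each target,*
$$P\Big\{\Big|\sum_iR_i-\sqrt{\rho\kappa}\int_{s_0}^{t'}\!\!\int\varphi_{\kappa(t-s)}(x-y)W(ds,dy)\Big|>CM(\lambda+\Lambda\sqrt\lambda)\Big\}\le CT^{-5}.$$
*The noise is a function of the paths up to time $s_1$ and of independent auxiliary variables. It is independent of the paths up to time $s_0$. The constant depends only on $p,q,\rho,K$.*

### 3.2. Three lemmas

We use the energy inequality in the following form. Let $A$ be an adapted, absolutely continuous, increasing process with $A_0=0$ and $E[A_\infty-A_s\mid\mathcal F_s]\le C$ for all $s$. Then
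$$EA_\infty^j\le j!\,C^{j-1}EA_\infty,\qquad j\ge1.\tag{3.6}$$
To see this, write $A_\infty^j$ as an integral over ordered times and condition successively.

The first lemma is a case of the Azéma–Yor embedding [1].

**Lemma 3.1.** *For $0<\nu\le1$, a standard Brownian motion $\beta$ has a stopping time $H$ such that $\nu+\beta(H)$ is Poisson with mean $\nu$, $EH=\nu$ and $E[He^{c_0H}]\le C\nu$. Here $c_0$ and $C$ are absolute constants.*

*Proof.* Let $N$ be Poisson with mean $\nu$, and let $\nu_j=E[N\mid N\ge j]$. The ratio $P\{N=j+i\}/P\{N=i\}$ is nonincreasing in $i$. So, given $N\ge j$, the variable $N-j$ is stochastically smaller than $N$. In particular $\nu_j\le j+1$ and $P\{N=j\mid N\ge j\}\ge e^{-1}$.

At stage $j=0,1,\dots$, run $\nu+\beta$ from $\nu_j$ until it leaves $(j,\nu_{j+1})$, and stop if it leaves at $j$. This happens with probability $P\{N=j\mid N\ge j\}$, so the stopped value has the law of $N$. The intervals have length at most $2$, so the expected remaining time is always bounded. Wald's identity gives $EH=\nu$, and (3.6) gives the last claim. □

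The second lemma produces the white noise.

**Lemma 3.2.** *Let $\mathcal M^1,\dots,\mathcal M^d$ be continuous martingales starting from $0$. Let $f^j,D^j$ be predictable $L^2(\mathbf R)$-valued processes, almost surely square integrable in time, such that*
$$d\langle\mathcal M^j,\mathcal M^k\rangle=\big(\langle f^j,f^k\rangle+\langle D^j,f^k\rangle+\langle f^j,D^k\rangle\big)\,ds.$$
*On an extension of the filtered space there are white noises $W,W'$ of the extended filtration, not necessarily independent, with*
$$\mathcal M^j-\int\langle f^j,dW\rangle=\int\langle D^j,dW\rangle-\int\langle D^j,dW'\rangle,\qquad1\le j\le d.$$

*Proof.* Adjoin independent white noises $W',W''$, and let $\mathcal N^j=\mathcal M^j+\int\langle D^j,dW'\rangle$. The bracket of $\mathcal N$ has density $\mathsf A\mathsf A^*$, where $\mathsf Ah=(\langle f^j+D^j,h\rangle)_{j\le d}$. With $\mathsf A^+$ the pseudoinverse, put
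$$dW=\mathsf A^+d\mathcal N+(I-\mathsf A^+\mathsf A)\,dW''.$$
By Lévy's characterization $W$ is a white noise. Moreover $\mathsf A\,dW=d\mathcal N$, which is the claimed identity. □

The proof of the third lemma is the Gaussian change of measure used by Catoni and Giulini [3].

**Lemma 3.3.** *Let $\xi_i$ be independent vectors in a separable Hilbert space. Suppose that, for all $h$,*
$$\sum_iE\big[\|\xi_i\|^2e^{c\sqrt\lambda\|\xi_i\|}\big]\le C\lambda,\qquad\sum_iE\big[\langle h,\xi_i\rangle^2e^{c\sqrt\lambda\|\xi_i\|}\big]\le C\|h\|^2.$$
*Then $P\{\|\sum_i(\xi_i-E\xi_i)\|>C'\sqrt\lambda\}\le C'e^{-5\lambda}$, where $C'$ depends only on $c$ and $C$.*

*Proof.* Replace $\xi_i$ by $0$ when $\|\xi_i\|>5\sqrt\lambda/c$. With probability $1-C'e^{-5\lambda}$ no term changes, and the total mean changes by at most $C'\sqrt\lambda$. By approximation we may take the sum and the dimension to be finite.

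Let $\Sigma$ be the centered sum and $\Theta(h)=\sum_iE[e^{\langle h,\xi_i\rangle}-1-\langle h,\xi_i\rangle]$. For a standard normal vector $G$ and $\mu>0$, the variable
$$U=E_G\exp\{\mu\langle G,\Sigma\rangle-\Theta(\mu G)\}$$
has mean at most $1$. Shifting $G$ by $h$ and using Jensen's inequality, we get for all $h$
$$\log U\ge\mu\langle h,\Sigma\rangle-E_G\Theta(\mu(G+h))-\|h\|^2/2.$$
Take $\|h\|=\sqrt\lambda$, and set $a_i=\mu\langle h,\xi_i\rangle$ and $b_i=\mu^2\|\xi_i\|^2/2$. For a small fixed $\mu$, the truncation gives $|a_i|+b_i\le c\sqrt\lambda\|\xi_i\|$. Therefore
$$E_G\Theta(\mu(G+h))=\sum_iE[e^{a_i+b_i}-1-a_i]\le\sum_iE\big[(a_i^2+b_i)e^{|a_i|+b_i}\big]\le C'\lambda.$$
So $\mu\sqrt\lambda\|\Sigma\|\le\log U+C'\lambda$, and Markov's inequality finishes the proof. □

### 3.3. Passage to a continuous martingale

For $z\ne0$ define
$$\tau_z=\lambda^2|z|+\lambda|z|^{3/2},\qquad\theta_z=K_0\lambda/\tau_z,\qquad K_0=7/c_0.$$
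The following construction is made independently for each particle.

Split the jumps of size $z$ into $\lceil p(z)\tau_z\rceil$ independent Poisson processes of equal rate, called *channels*. Channel $\alpha$ has rate $\pi_\alpha$ and compensated counting process $\tilde N_\alpha$. We write $z,\tau,\theta$ for its parameters, and $\nu=\pi_\alpha\tau\le1$.

Give each channel an independent, uniformly shifted time grid of spacing $\tau$. A grid point $r$ with $[r,r+3\tau]\subset[s_0,s_1]$ is a *round*. Only channels with $|z|\le T$ can have rounds. For each round, generate the number of jumps in $(r+2\tau,r+3\tau]$ as
$$N_{\alpha,r}=\nu+\beta_{\alpha,r}(H_{\alpha,r}),$$
using Lemma 3.1 with a new Brownian motion, and place these jumps uniformly in that interval. This does not change the law of the walk.

Define a filtration $\mathcal G_s$ as follows. The grids are known from the start. During $[r+\tau,r+2\tau)$ the path $\beta_{\alpha,r}$ is revealed at speed $\theta$. At time $r+2\tau$ the rest of this path and the jump times of the round are revealed. All other jumps are revealed when they occur. The walks are adapted, and
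$$\hat N_\alpha(s)=\sum_r\beta_{\alpha,r}\big(H_{\alpha,r}\wedge K_0\lambda\wedge\theta(s-r-\tau)_+\big)$$
are orthogonal continuous martingales.

Let $r=r_\alpha(s)$ be the grid point with $s\in[r+\tau,r+2\tau)$. Then $d\langle\hat N_\alpha\rangle=\gamma_\alpha(s)\,ds$, where
$$\gamma_\alpha(s)=\theta\,\mathbf 1\{r\text{ is a round},\ H_{\alpha,r}>\theta(s-r-\tau)\}.$$
The variable $s-r-\tau$ is uniform on $[0,\tau)$, and $E(H-K_0\lambda)_+\le C\nu T^{-7}$. Hence
$$E\gamma_\alpha(s)\le\pi_\alpha\ \text{ for all }s,\qquad E\gamma_\alpha(s)\ge(1-CT^{-7})\pi_\alpha\ \text{ for }s\in[s_0+2\tau,s_1-2\tau].\tag{3.7}$$

Let $\xi_{y,z}$ be the signed indicator function with $\langle\xi_{y,z},f\rangle=\int_y^{y+z}f$. For particle $i$ and a given target, put $c_\alpha(s)=\langle\xi_{x_i+X_i(s),z},f_s\rangle$. Then $R_i=\sum_\alpha\int_{s_0}^{t'}c_\alpha(s-)\,d\tilde N_\alpha(s)$. We compare this with
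$$\mathcal M_i=\sum_\alpha\int_{s_0}^{t'}c_\alpha(r_\alpha(s))\,d\hat N_\alpha(s).$$

**Lemma 3.4.** $P\{|\sum_i(R_i-\mathcal M_i)|>CM\lambda\}\le CT^{-5}$.

*Proof.* Condition on the grids. Let $R_i'=\sum_\alpha\sum_rc_\alpha(r)(N_{\alpha,r}-\nu)$, summed over the rounds with $r+\tau<t$. In the natural filtration of the Poisson processes, $R_i-R_i'=\sum_\alpha\int h_\alpha\,d\tilde N_\alpha$, where
$$h_\alpha(s)=c_\alpha(s-)\mathbf 1\{s_0<s\le t'\}-\sum_{r+\tau<t}c_\alpha(r)\mathbf 1\{r+2\tau<s\le r+3\tau\}.$$
This martingale has jumps bounded by $2$, and its predictable bracket is $A_i=\sum_\alpha\pi_\alpha\int h_\alpha^2\,ds$.

*Mean of the bracket.* Let $e_z(u)=\int\langle\xi_{y,z},\chi_u\rangle^2dy$. By Plancherel's theorem $e_z$ is nonincreasing, and $e_z(u)\le\min(|z|,Cz^2(1+u)^{-1/2})$. The integrand has spectrum in $[-2,2]$, so by Poisson summation its sum over any translate of $\mathbf Z$ equals its integral. Thus $Ec_\alpha(s)^2$, summed over all starting sites, equals $e_z(t-s)$. Since $c_\alpha$ is a martingale in the natural filtration, $E(c_\alpha(s)-c_\alpha(r))^2$ sums to $e_z(t-s)-e_z(t-r)$.

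Three kinds of times contribute to $\int Eh_\alpha^2\,ds$, summed over starting sites.

- Where both terms of $h_\alpha$ are present, $s-r\le3\tau$. The contribution is at most $\int_0^\infty(e_z(u)-e_z(u+3\tau))\,du=\int_0^{3\tau}e_z$.
- The first term alone is present on a set of measure at most $4\tau\wedge T$. This contributes at most $\int_0^{4\tau\wedge T}e_z$.
- The second term alone is present only for $t<s<t+2\tau$, and there $t-r>\tau$. This contributes at most $2\tau e_z(\tau)$.

Only the second kind occurs if $\tau>T$. Splitting the integral at $\lambda^2|z|$ shows that $\int_0^{\tau_z}e_z\le C\lambda|z|^{5/2}$. For $|z|>T$ we have $\int_0^Te_z\le z^2$. So by (3.1),
$$\sum_iEA_i\le C\sum_zp(z)\int_0^{\tau_z\wedge T}e_z\le C\lambda M^2.\tag{3.8}$$

*Remaining bracket.* We claim that the conditional mean of the increase of $A_i$ after any time $s'$ is bounded. The terms $c_\alpha(s)^2$ contribute at most $1$ in total, since they form the bracket of a martingale with values in $[0,1]$. For rounds with $s'\le r\le t-3\tau$, Jensen's inequality lets us replace $c_\alpha(r)^2$ by $c_\alpha(s)^2$. At most five other rounds per channel matter. By (3.3), each contributes at most $\pi_\alpha\tau\cdot Cz^2/(t-r)\le C\pi_\alpha z^2$. This is summable over $\alpha$, which proves the claim.

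For small $|\mu|$, the exponential supermartingale, the Schwarz inequality and (3.6) now give
$$Ee^{\mu(R_i-R_i')}\le\big(Ee^{C\mu^2A_i}\big)^{1/2}\le e^{C\mu^2EA_i}.$$
Take $\mu=\pm c/M$, and use independence and (3.8). Each $R_i$ is $\mathcal G_t$-measurable, so Jensen's and Markov's inequalities yield
$$P\Big\{\Big|\sum_i\big(R_i-E[R_i'\mid\mathcal G_t]\big)\Big|>CM\lambda\Big\}\le2T^{-5}.$$
Finally,
$$E[R_i'\mid\mathcal G_t]-\mathcal M_i=\sum_\alpha\sum_{r+2\tau\le t}c_\alpha(r)\big\{\beta_{\alpha,r}(H_{\alpha,r})-\beta_{\alpha,r}(H_{\alpha,r}\wedge K_0\lambda)\big\}.$$
These terms are orthogonal. Their total variance over all particles is at most $C\sum_\alpha(T/\tau)z^2\nu T^{-7}\le CT^{-6}$. Chebyshev's inequality completes the proof. □

### 3.4. Factorization of the bracket

Define an element of $L^2(\mathbf R)$ by
$$\mathcal D_z(f,y)=-\frac12\int_0^\infty\langle\xi_{y,z},\varphi_w*f''\rangle\ \varphi_w*\xi_{y,z}\,dw.$$
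Integrating the $w$-derivative of $\langle\xi_{y,z},\varphi_w*f\rangle\langle\xi_{y,z},\varphi_w*\tilde f\rangle$ gives
$$\langle\mathcal D_z(f,y),\tilde f\rangle+\langle f,\mathcal D_z(\tilde f,y)\rangle=\langle\xi_{y,z},f\rangle\langle\xi_{y,z},\tilde f\rangle.\tag{3.9}$$
With $\ell=\sqrt{1+t-r}$ we have, for all real $y$ and $y_0$,
$$\|\mathcal D_z(f_r,y)\|_2\le Cz^2(\ell+|z|)^{-3/2},\qquad\sum_{y\in y_0+\mathbf Z}\|\mathcal D_z(f_r,y)\|_2\le Cz^2\ell^{-1/2}.\tag{3.10}$$

To prove (3.10), note that $\|\varphi_w*\xi_{y,z}\|_2\le\min(|z|^{1/2},C|z|w^{-1/4})$. By (3.3), the scalar factor in $\mathcal D_z$ is at most $C|z|(\ell^2+w)^{-3/2}$ in absolute value, and the sum over $y$ of its absolute values is at most $C|z|(\ell^2+w)^{-1}$. Integration in $w$ gives the second bound, and the first when $|z|\le\ell$. For $|z|>\ell$, write the scalar factor as $\varphi_w'*f_r(y+z)-\varphi_w'*f_r(y)$. Its absolute integral in $w$ is at most $2$, because $\int_0^\infty|\varphi_w'(a)|\,dw=1$ for $a\ne0$.

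For $s\le t'$ set
$$D_i(s)=\sum_\alpha\gamma_\alpha(s)P_{s-r}^*\mathcal D_z(f_r,x_i+X_i(r)),\qquad D(s)=\sum_iD_i(s)-\frac{\rho\kappa}2f_s,$$
where $r=r_\alpha(s)$. For $s>t'$ let $D$ and $f$ vanish.

Regard $\sum_i\mathcal M_i$ as a martingale in the upper limit of integration. By (3.9), the bracket of the martingales of two targets has density
$$\rho\kappa\langle f_s,\tilde f_s\rangle+\langle D(s),\tilde f_s\rangle+\langle f_s,\tilde D(s)\rangle.$$
So Lemma 3.2 applies with $\sqrt{\rho\kappa}f$ and $D/\sqrt{\rho\kappa}$. It remains to bound $\|D\|$, the norm of $D$ in $L^2([s_0,t']\times\mathbf R)$.

### 3.5. Fluctuations of $D$

**Lemma 3.5.** $P\{\|D-ED\|>CM\sqrt\lambda\}\le CT^{-5}$.

*Proof.* Consider one particle, and only the channels with $|z|\le T$. On $[s_0,t']$ define
$$u(s)=\lambda^2+t-s,\qquad d_\alpha(s)=z^2\big(\sqrt{u(s)}+|z|\big)^{-3/2},\qquad\Gamma_\alpha=\gamma_\alpha d_\alpha.$$
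Let $\Gamma=\|\sum_\alpha\Gamma_\alpha\|$, with the norm of $L^2[s_0,t']$, and let $V(s)=\sum_\alpha z^2\gamma_\alpha(s)$. These variables do not depend on the starting site. Since $s-r_\alpha(s)\ge\lambda^2$, (3.10) gives $\|D_i\|\le C\Gamma$. We claim that, for $\mu=c\sqrt\lambda/M$ with $c$ small,
$$E[V(s)^2e^{\mu\Gamma}]\le CM^2.\tag{3.11}$$

The choice of $\theta_z$ and (3.1) imply
$$\theta d_\alpha^2\le\frac{K_0}\lambda,\qquad\sum_\alpha\pi_\alpha\theta z^4\le CM^2,\qquad\sum_\alpha\pi_\alpha\theta\int d_\alpha^2\,ds\le\frac{CM^2}\lambda.\tag{3.12}$$

Fix a channel. Let $b_r$ be the supremum of $\theta d_\alpha^2$ over $[r+\tau,r+2\tau)\cap[s_0,t']$. Then
$$\|\Gamma_\alpha\|^2=\theta\int\gamma_\alpha d_\alpha^2\,ds\le\sum_rb_rH_{\alpha,r}.$$
The function $d_\alpha$ is increasing, so every $b_r$ except the last two is at most the average of $\theta d_\alpha^2$ over the next interval. By (3.12), $b_r\le K_0/\lambda$ and $\nu\sum_rb_r\le CM^2/\lambda$.

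Now use $2\mu\|\Gamma_\alpha\|\le1+\mu^2\|\Gamma_\alpha\|^2$, the independence of the $H_{\alpha,r}$, and $Ee^{aH}\le1+C\nu a$ for $0\le a\le c_0$. Given the grid and the stopping time $H$ of the round $r_\alpha(s)$, the mean of $e^{2\mu\|\Gamma_\alpha\|}$ is therefore at most $Ce^{c_0H}$. Averaging over the grid as in (3.7), we obtain
$$E\big[\gamma_\alpha(s)e^{2\mu\|\Gamma_\alpha\|}\big]\le C\tau^{-1}E[He^{c_0H}]\le C\pi_\alpha.\tag{3.13}$$
It follows that $\sum_\alpha E[\|\Gamma_\alpha\|^2e^{2\mu\|\Gamma_\alpha\|}]\le CM^2/\lambda$. Also $\|\sum_\alpha E\Gamma_\alpha\|\le C\lambda^{-1/2}$ by (3.7).

The Pinelis–Sakhanenko inequality ([14]; see also [13, Section 3]) states that independent centered vectors in a Hilbert space satisfy
$$E\cosh\Big(\mu\Big\|\sum_j\xi_j\Big\|\Big)\le\prod_jE\big(e^{\mu\|\xi_j\|}-\mu\|\xi_j\|\big).$$
Applied to the vectors $\Gamma_\alpha-E\Gamma_\alpha$, it gives $Ee^{\mu\Gamma}\le C$.

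The functions $\Gamma_\alpha$ are nonnegative, so deleting channels decreases $\Gamma$. Separate channels $\alpha$ and $\alpha'$ from the rest by the triangle inequality, and use independence and (3.13). This bounds $E[\gamma_\alpha(s)\gamma_{\alpha'}(s)e^{\mu\Gamma}]$ by $C\pi_\alpha\pi_{\alpha'}$ if $\alpha\ne\alpha'$, and by $C\theta\pi_\alpha$ if $\alpha=\alpha'$. With (3.12), this proves (3.11).

Let $s\le s'$. Use the first bound of (3.10) at time $s$, and the second at time $s'$ to sum over starting sites. By (3.11),
$$\sum_iE\big[\|D_i(s)\|_2\|D_i(s')\|_2\,e^{c\sqrt\lambda\|D_i\|/M}\big]\le CM^2u(s)^{-3/4}u(s')^{-1/4}.$$
The kernel $(u\vee u')^{-3/4}(u\wedge u')^{-1/4}$ is bounded on $L^2(0,\infty)$, by Schur's test with $u^{-1/2}$. The integral of its diagonal over $[\lambda^2,\lambda^2+T]$ is at most $C\lambda$. So the vectors $D_i/M$ satisfy both hypotheses of Lemma 3.3. □

### 3.6. The mean of $D$

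**Lemma 3.6.** $\|ED\|\le CM(\sqrt\lambda+\Lambda)$.

*Proof.* Let $F_r(y)=EF(y-X(r))$. Given the grids, $\gamma_\alpha(s)$ is independent of the position at time $r=r_\alpha(s)$. Therefore
$$\sum_iED_i(s)=\sum_\alpha E\Big[\gamma_\alpha(s)P^*_{s-r}\int\mathcal D_z(f_r,y)\,\big(\rho\,dy+dF_r(y)\big)\Big].$$

*The part $\rho\,dy$.* The map $f\mapsto\int\mathcal D_z(f,y)\,dy$ is the Fourier multiplier $\frac12|\hat\xi_{0,z}(k)|^2=2k^{-2}\sin^2(kz/2)$. By (3.7), this part differs from $\rho\kappa f_s/2$ by a multiplier applied to $f_s$, whose absolute value is at most
$$C\sum_zz^2p(z)\Big[T^{-7}+\mathbf 1\big\{\operatorname{dist}(s,\{s_0,s_1\})<2\tau_z\big\}+\min\big(1,k^2(z^2+\tau_z)\big)\Big].$$
We have
$$\|f_s\|_2^2\le C(t-s)^{-1/2},\qquad\int|\hat f_s(k)|^2ds\le C\min(T,k^{-2}),\qquad z^2+\tau_z\le3\lambda^2z^2.$$
With (3.2), these show that the multiplier in square brackets sends $f$ to a function of norm at most $C\sqrt\lambda(|z|\wedge\sqrt T)^{1/2}$. By (3.1) the total is at most $CM\sqrt\lambda$.

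*The part $dF_r$.* Translate so that $x=0$, and subtract a constant so that $F(0)=0$. For $r\le t$ we then have $|F_r(y)|\le C\Lambda L^{-1/4}(L+|y|)^{3/4}$. Put $J_z=(1+|z|/L)^{3/4}$. We claim that for $\ell'\ge\sqrt{1+t-r}$ and $|a|\le|z|$ there is a constant $F_*$ with
$$\int|F_r(y)-F_*|\,\omega_{\ell'}(y+a)\,dy\le C\big(1+\Lambda L^{-1/4}\ell'^{3/4}J_z\big).\tag{3.14}$$

If $\ell'\ge L/2$, take $F_*=0$. Otherwise $r>3L^2/4$. The function $\tilde F=\chi_r*F$ is within $C$ of $F_r$, because the occupations are bounded. By (3.3),
$$|\tilde F(y)|+L|\tilde F'(y)|\le C\Lambda L^{-1/4}(L+|y|)^{3/4}.$$
Use the bound on $\tilde F'$ for $|y+a|\le L$ and the bound on $\tilde F$ elsewhere. This gives $|\tilde F(y)-\tilde F(-a)|\le C\Lambda L^{-1/4}J_z|y+a|^{3/4}$. So (3.14) holds with $F_*=\tilde F(-a)$.

Write $\Upsilon_w=\varphi_w*f_r''$ and $\ell_w=\sqrt{1+t-r+w}$. Then
$$\int\mathcal D_z(f_r,y)\,dF_r(y)=-\frac12\int_0^\infty\!dw\int_0^z\!da\int_0^z\!da'\int\Upsilon_w(y+a)\,\varphi_w(\cdot-y-a')\,dF_r(y).$$
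Integrate by parts in $y$ against $F_r-F_*$. We have $\|\varphi_w\|_2=Cw^{-1/4}$ and $\|\varphi_w'\|_2=Cw^{-3/4}$. By (3.3) and (3.14), the innermost integral has $L^2$ norm at most
$$Cw^{-3/4}\ell_w^{-2}\big(1+\Lambda L^{-1/4}\ell_w^{3/4}J_z\big).$$
Since $r\le s$, the whole expression has norm at most
$$Cz^2\big\{(1+t-s)^{-3/4}+\Lambda L^{-1/4}J_z(1+t-s)^{-3/8}\big\}.$$
The $L^2(ds)$ norm of this bound is at most $Cz^2(1+\Lambda J_z)$. A channel contributes only if $\tau_z\le t$. In that case $|z|^{3/2}\le L^2$, whence $J_z\le C(|z|\wedge\sqrt T)^{1/2}$. By (3.7) and (3.1), the sum over channels is at most $C(1+M\Lambda)$. □

*Proof of Proposition 3.1.* By Lemmas 3.5 and 3.6, $\|D\|\le CM(\sqrt\lambda+\Lambda)$ outside an event of probability $CT^{-5}$. Lemma 3.2 and the exponential inequality for continuous martingales then give
$$\Big|\sum_i\mathcal M_i-\sqrt{\rho\kappa}\int_{s_0}^{t'}\langle f_s,dW\rangle\Big|\le CM(\lambda+\Lambda\sqrt\lambda)$$
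outside an event of probability $CT^{-5}$. Lemma 3.4 replaces $\mathcal M_i$ by $R_i$.

Change the sign of $W$, and replace $\chi_{t-s}$ by $\varphi_{\kappa(t-s)}$. By (3.4) and (3.5), the resulting error is Gaussian with variance at most $CM^2$. This proves the estimate. The noise is independent of $\mathcal G_{s_0}$, and its construction uses nothing after time $s_1$. □

## 4. Proofs of the approximation theorems

### 4.1. Reduction to bounded occupations

Let $S=\sigma_0-E\sigma_0$ and $\bar\eta=\eta-E\eta$. For $y\in\mathbf Z$ define
$$Q(y)=\max_{w\text{ between }0\text{ and }y}\big(|S(y)-S(w)|-\rho|y-w|\big),\qquad\bar Q(t,x)=\sum_yQ(y)\omega_L(y-x),$$
where $w$ is an integer and the endpoints are included.

Put $K=\lceil2\rho\rceil$. Construct a height function $\sigma'$ outward from $\sigma'(0)=0$. At each step choose $\sigma'(y)$ as close to $[\rho y+S(y)]$ as is possible with occupations in $\{0,\dots,K\}$. Then
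$$|\sigma'(y)-\rho y-S(y)|\le2+Q(y).\tag{4.1}$$
Indeed, suppose that $y>0$ and $\sigma'(y)<[\rho y+S(y)]$. Let $w<y$ be the last site where this inequality fails. All occupations in $(w,y]$ equal $K$, so the gap at $y$ is at most $1+S(y)-S(w)-\rho(y-w)$. If the inequality is reversed, the corresponding occupations all vanish and the same argument applies. Negative $y$ are treated likewise.

Let $x_i'$ be the starting points determined by $\sigma'$, and give them the same walks $X_i$. From now on $F$ and $\Lambda$ refer to $\sigma'$.

**Lemma 4.1.** *Let the target be $(t,0)$ with $t\le n$, or any $(t,x)$ in the case of i.i.d. data. Put $\mathcal R=\sum_i\{g_t(x_i'+X_i(t))-g_0(x_i')\}$. Given $\eta$, with probability at least $1-CT^{-5}$,*
$$\sup_{t_1\in[t,t+1],\ x_1\in[x,x+1]}|Y(t_1,x_1)-\chi_t*S(x)-\mathcal R|\le C(\lambda+\bar Q(t,x)).$$

*Proof.* All expectations in this proof are conditional on $\eta$. By (4.1), $\Delta=|\sigma_0-\sigma'|$ is at most $C(1+y^2/n)+Q(y)$. The term $y^2/n$ is absent for i.i.d. data.

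Since $\chi>0$, (3.3) gives $P\{X(t)\in[y,y+1]\}\le C\omega_L(y)$. By Chebyshev's inequality, the same bound holds for $X(t)+V$ whenever $V$ is independent of $X(t)$ and $EV^2\le C$. For such $V$,
$$E\Delta(x-X(t)-V)\le C(1+\bar Q).\tag{4.2}$$

We make three comparisons. First, $EY(t,x)=E\sigma_0(x-X(t))-\rho x$. Insert $\zeta$ in the argument of $\sigma_0$. By (4.2) and the bounded increments of $\sigma'$, this changes the mean by at most $C(1+\bar Q)$. The result is $\chi_t*S(x)+O(1)$.

Second, $Y(t,x)-EY(t,x)-\mathcal R$ is a sum over $i$ of independent, bounded, centered variables. Note that $x_i\le y$ exactly when $i\le\sigma_0(y)$, and similarly for $x_i'$. So the total variance is at most
$$E|\sigma_0(x-X(t))-\sigma'(x-X(t)-\zeta)|\le C(1+\bar Q).$$

Third, let $V_i=1+\sup_{s\le1}|X_i(t+s)-X_i(t)|$. Then $|Y(t_1,x_1)-Y(t,x)|$ is at most $\rho$ plus the number of $i$ with $|x_i+X_i(t)-x|\le V_i$. This number is a sum of independent indicators. By (4.2) its mean is at most $C(1+\bar Q)$.

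Bernstein's inequality for the last two sums completes the proof. □

We shall apply Proposition 3.1 to $\sigma'$, conditionally on $\eta$. The resulting $W$ is a white noise given $\eta$, so it is independent of $\eta$.

Next we replace $\chi_t$ by the heat kernel in the term $\chi_t*S$. Let $\Psi_t$ be the difference of the distribution functions of $\chi_t$ and $\varphi_{\kappa t}$. Then
$$\mathcal E(t):=(\chi_t-\varphi_{\kappa t})*S(0)=\sum_y\bar\eta(y)\Psi_t(-y).$$
Use $\sum_yh(y)^2\le C(\|h\|_2^2+\|h'\|_2^2)$ together with (3.4) and (3.5). This gives $E\mathcal E(t)^2\le CM^2$ and $E(\mathcal E(t+1)-\mathcal E(t))^2\le CM^2t^{-2}$ for $1\le t\le T$. By the triangle inequality,
$$E\max_{t\in\mathbf N\cap[2^j,2^{j+1}\wedge T]}\mathcal E(t)^2\le CM^2.\tag{4.3}$$

### 4.2. Absorption of the initial data

Let $a_y(t)=P\{B(\kappa t)\ge y\}-\mathbf 1\{y\le0\}$, so that $|a_y(t)|\le e^{-y^2/2\kappa t}$ and $\varphi_{\kappa t}*S(0)=\sum_y\bar\eta(y)a_y(t)$. For integer $t\ge0$ define
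$$\Xi(t)=Z^d(t,0)+\sum_y\bar\eta(y)a_y(t),\qquad\Xi^\circ(t)=Z^d(t,0)+\sqrt v\sum_yG_ya_y(t),$$
where the $G_y$ are independent standard normal variables, independent of $W$.

With $G_y=B(y)-B(y-1)$, the difference $\Xi^\circ(t)-Z(t)$ is Gaussian with variance at most $v$. Also $E(Z(t,x)-Z(s,y))^2\le C(|t-s|^{1/2}+|x-y|)$, so the oscillations of $Z$ on unit squares have uniformly Gaussian tails. Thus
$$E\sup_{t\le n}|\Xi^\circ([t])-Z(t)|\le C\log n,\qquad\Xi^\circ([t])-Z(t)=O(\log t)\quad\text{a.s.}\tag{4.4}$$

To pass from $\Xi$ to $\Xi^\circ$, define for $y\ne0$
$$h_y(t,x)=(\rho\kappa)^{-1/2}\Big(\partial_t-\frac\kappa2\partial_x^2\Big)\big[a_y(t)e^{-x^2/t}\big].$$
By Duhamel's formula, adding $h_y$ to $W$ adds $a_y$ to $Z^d(\cdot,0)$. Since $|h_y(t,x)|\le Ct^{-1}e^{-c(x^2+y^2)/t}$, in $L^2(\mathbf R_+\times\mathbf R)$ we have
$$|\langle h_y,h_{y'}\rangle|\le C/(|y|\vee|y'|).\tag{4.5}$$
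Projecting $W$ on $h_y$, we can therefore write $Z^d(\cdot,0)=s_yGa_y+Z^\perp$. Here $s_y=1/\|h_y\|\ge c|y|^{1/2}$, and $G$ is standard normal and independent of $Z^\perp$.

So a coupling of the real variables $\bar\eta(y)+s_yG$ and $\sqrt vG_y+s_yG$ replaces the occupation at $y$ by a Gaussian. It changes the process only by a multiple of $a_y$. We do this for one site after another, in order of $|y|$, and glue the successive couplings. At $y=0$ we use any coupling.

The one-dimensional estimates come from Lindeberg's argument. If $h$ is 1-Lipschitz, the second and third derivatives of $h*\varphi_{s^2}$ are bounded by $C/s$ and $C/s^2$. By Taylor's formula and Assumption B($m$), the Wasserstein distance between the two real variables is at most
$$C|y|^{(1-m)/2}+C|y|^{1/2}/n.\tag{4.6}$$

For i.i.d. data put $v_y=E[\bar\eta(0)^2;\bar\eta(0)^2\le|y|]$. If $|h|\le1$, the $j$th derivative of $h*\varphi_{s^2}$ is bounded by $Cs^{-j}$. Expand to second order on the event $\{\bar\eta(y)^2\le|y|\}$, and use the first derivative off it. The total variation distance between $\bar\eta(y)+s_yG$ and $\sqrt{v_y}G_y+s_yG$ is then at most
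$$CE\min\big(|\bar\eta(0)||y|^{-1/2},\ |\bar\eta(0)|^3|y|^{-3/2}\big)+C|y|^{-3/2}.\tag{4.7}$$
The sum of (4.7) over $y\ne0$ is at most $C(1+v)$.

### 4.3. Proof of Theorem 2.1

The lower bound follows from Theorem 2.4(a). For the upper bound take $T=n$, $[s_0,s_1]=[0,n]$ and the targets $(t,0)$, $t=0,\dots,n$.

By (4.1), $|F(y)|\le C+3\max_{|w|\le|y|+1}|S(w)|$. Doob's inequality on dyadic blocks gives
$$E\max_{t\le n}\Lambda(t,0)^2\le C\sum_{j\ge0}2^j\min\big(2^{-j},n^{1/4}2^{-3j/2}\big)\le C\lambda.$$
The inequalities of Doob and Marcinkiewicz–Zygmund give, for $a\ge1$,
$$P\{Q(y)>a\}\le C\sum_{j\ge0}(2^ja)^{-m/2}.$$
Since $m>2$, it follows that $EQ(y)\le C$. Summing over dyadic values of $L$, we get $E\max_{t\le n}\bar Q(t,0)\le C\lambda$.

Now combine Proposition 3.1, Lemma 4.1 and (4.3). The exceptional events have total probability at most $Cn^{-4}$. The error on each unit time interval has second moment at most $Cn$, so by the Schwarz inequality these events contribute $O(1)$ to the mean. We obtain
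$$E\sup_{t\le n}|Y(t)-\Xi([t])|\le CM\log n.\tag{4.8}$$

By (4.6), the replacements of Section 4.2 have total expected cost, in the uniform norm on $[0,n]$, at most
$$C+C\sum_{y\ne0}\big(|y|^{(1-m)/2}+|y|^{1/2}/n\big)e^{-y^2/2\kappa n}\le Cn^{(3-m)/4}\log n.$$
Thus the successive processes converge almost surely, and their limit has the law of $\Xi^\circ$. Add (4.4) and (4.8), and divide by $n^{1/4}$. □

### 4.4. Proof of Theorem 2.2

Here $M=1$. The law of the iterated logarithm and (4.1) give $\Lambda(t,0)=O(\sqrt{\log t})$ almost surely.

The maximum of a random walk with negative drift and finite variance is integrable [8]. So $Q(y)$ is dominated by the stationary integrable sequence $\sup_{w\in\mathbf Z}(|S(y)-S(w)|-\rho|y-w|)$. By the ergodic theorem, $\sup_t\bar Q(t,0)<\infty$ almost surely.

Let $T_0=0$, and $T_j=2^{2^j}$ for $j\ge1$. Apply Proposition 3.1 on $[T_{j-1},T_j]$, with $T=T_{j+1}$ and all targets $(t,0)$ with integer $t\in[T_{j-1},T_{j+1}]$. Each noise is independent of the earlier ones, so together they form one white noise.

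Let $t\in(T_{j-1},T_j]$ be an integer, with $j\ge3$. The two latest time intervals use values of $T$ in $[t,t^4]$. Their errors are $O(\log t)$ outside an event of conditional probability $Ct^{-5}$. The remaining interval $[0,T_{j-2}]$ lies in $[0,\sqrt t]$. Its contribution to $\mathcal R$ is a sum of independent, bounded, centered variables, with variance at most
$$K\sum_zp(z)\int_0^{\sqrt t}e_z(t-s)\,ds\le C.$$
Its contribution to $Z^d(t,0)$ also has bounded variance. Bernstein's inequality, Lemma 4.1, (4.3) and the Borel–Cantelli lemma now give $Y(t)=\Xi([t])+O(\log t)$ almost surely.

Make the replacements of Section 4.2 using maximal couplings for (4.7). Almost surely only finitely many of them change the process, and each change is a bounded function of $t$. Hence, for all i.i.d. data, there is a coupling with
$$Y(t)=\Xi^*([t])+O(\log t),\qquad\Xi^*\overset d=Z^d(\cdot,0)+\sum_y\sqrt{v_y}\,G_ya_y.\tag{4.9}$$
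Put $\delta_y=v-v_y$, which is nonincreasing in $|y|$. Condition (2.2) is equivalent to $\sum_j\delta_{2^j}^2<\infty$, and to $\sum_{y\ne0}\delta_y^2/|y|<\infty$. What remains is a dichotomy of Feldman–Hájek type for $\Xi^*$ and $\Xi^\circ$.

*Sufficiency.* The law of $\Xi^\circ$ is obtained by adding $\sum_y\sqrt{\delta_y}G_y'a_y$ to $\Xi^*$, with new standard normal variables $G'_y$. Adding the terms of a finite block of nonzero sites amounts to changing the covariance of $W$, on the span of the corresponding $h_y$, from $I$ to $I+\sum\delta_yh_y\otimes h_y$.

By Pinsker's inequality, the total variation cost is at most the Hilbert–Schmidt norm of this perturbation. For a block inside $\{|y|>a\}$, (4.5) bounds the square of that norm by
$$C\sum_{|y|,|y'|>a}\frac{\delta_y\delta_{y'}}{(|y|\vee|y'|)^2}\le C\sum_{|y|>a}\frac{\delta_y^2}{|y|}.$$
Under (2.2) we can choose consecutive blocks with summable costs. Almost surely only finitely many blocks then change the process, each by a finite linear combination of the $a_y$. So $\Xi^*-\Xi^\circ$ is bounded. Conclude by (4.4) and (4.9).

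*Necessity.* A coupling as in the theorem, glued to (4.4) and (4.9), gives $\Xi^*(t)-\Xi^\circ(t)=O(\log t)$. Let $U_j=2^{-j/2}\Xi^*(4^j)$, and define $U_j^\circ$ likewise. Then
$$\sum_j|(U_j^\circ)^2-U_j^2|<\infty\quad\text{a.s.}\tag{4.10}$$
Each of the two sequences is Gaussian, with covariances at most $C2^{-|j-k|/2}$ in absolute value. Furthermore,
$$E(U_j^\circ)^2-EU_j^2=2^{-j}\sum_y\delta_ya_y(4^j)^2\ge c\delta_{2^j}.$$
Let $\Sigma_J=\sum_{j\le J}\delta_{2^j}^2$. Under any coupling, $\sum_{j\le J}\delta_{2^j}\{(U_j^\circ)^2-U_j^2\}$ has mean at least $c\Sigma_J$ and variance at most $C\Sigma_J$. If $\Sigma_J\to\infty$, this contradicts (4.10). □

### 4.5. Proof of Theorem 2.3

By [10], there is a Brownian motion $B$ such that, for all $N\ge2$ and $a\ge0$,
$$P\Big\{\sup_{|y|\le N}|S(y)-\sqrt vB(y)|>C\log N+a\Big\}\le Ce^{-ca}.$$
Given $\eta$, take $B$ independent of everything else. Put $l_y=\log(n+|y|)$. By this bound and Bernstein's inequality, the following hold with probability at least $1-Cn^{-2}$, for all $y$ and all $|x|\le n$:
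$$|S(y)-\sqrt vB(y)|+Q(y)\le Cl_y,\qquad|S(y)-S(x)|\le C\sqrt{|y-x|\,l_y}+Cl_y.$$
We also have $|F(y)-F(x)|\le C(1+|y-x|)$. With (4.1), it follows that $|F(y)-F(x)|\le C\sqrt{(1+|y-x|)l_y}$. Hence $\Lambda\le C\sqrt{\log n}$ and $\bar Q\le C\log n$ at every integer target in $[0,n]\times[-n,n]$.

Apply Proposition 3.1 and Lemma 4.1, with $T=n$, to these $O(n^2)$ targets. Replace $\chi_t*S$ by $\sqrt v\chi_t*B$, at cost $C\log n$. By (3.4) and (3.5), $(\chi_t-\varphi_{\kappa t})*B(x)$ is Gaussian with variance $\|\Psi_t\|_2^2\le C$. A union bound, which also covers the oscillations of $Z$ on unit squares, proves the estimate.

Conversely, the estimate at $t=0$ implies $P\{\max_{1\le y\le n}\eta(y)\le C\log n\}\to1$. Then $P\{\eta(0)>C\log n\}\le1/n$ for large $n$, so $\eta(0)$ has an exponential moment. □

## 5. Proofs of the lower bounds

Assume A($2$) and B($2$). Let $J=[n^{1/10}]$, $w=n/(J+1)$ and $1\le u\le n^{1/10}$. For $1\le j\le J$ put
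$$I_j=Y(jw+u)-Y(jw),\qquad I_j^\circ=Z(jw+u)-Z(jw).$$
By (2.1),
$$EI_j^\circ I_k^\circ=\rho E|B(\kappa u)|\,\mathbf 1\{j=k\}+O(u^2w^{-3/2}).\tag{5.1}$$

**Lemma 5.1.** *The vector $(I_j)$ is within total variation distance $Cn^{-1/10}$ of $(\Pi_j^+-\Pi_j^-)$, where the $\Pi_j^\pm$ are independent Poisson variables with means $\frac\rho2E|X(u)|+O(1)$.*

*Proof.* Say that a particle *crosses* in window $j$ if it lies on different sides of the characteristic at times $jw$ and $jw+u$. With $\bar\sigma=E\sigma_0$, the mean numbers of crossings in the two directions are
$$E\big(\bar\sigma(-X(jw+u))-\bar\sigma(-X(jw))\big)_\pm=\tfrac\rho2E|X(u)|+O(1).$$

Condition on the past up to the end of the previous window, or up to time $0$ if $j=1$. By the local bound in the proof of Lemma 4.1, a given particle then crosses in window $j$ with probability at most $C\sqrt{u/w}$. Let $N_y$ be the total number of crossings made by the particles that start at $y$. Since $E\eta(y)^2\le C$,
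$$\sum_y\big\{EN_y(N_y-1)+(EN_y)^2\big\}\le CJ\sqrt{u/w}\cdot J\sqrt u\le Cn^{-1/10}.$$

Classify the crossings from site $y$ by window and direction. Up to a constant, the $y$th term above bounds the total variation distance between this vector of counts and independent Poisson variables with the same means. Sum over the independent sites, as in Le Cam's Poisson approximation. □

**Lemma 5.2.** *For $u\ge1$,*
$$E|B(\kappa u)|-E|X(u)|\ge c\sqrt u\sum_{|z|\ge\sqrt u}z^2p(z)-C.$$

*Proof.* The left side equals $\pi^{-1}\int k^{-2}(\operatorname{Re}e^{-u\psi(k)}-e^{-\kappa uk^2/2})\,dk$. The range $|k|>k_0$ contributes $O(1)$.

Let $\epsilon_2(k)=\sum z^2\min(1,k^2z^2)p(z)$. Then $\kappa k^2/2-\operatorname{Re}\psi\ge ck^2\epsilon_2(k)$. Also $|\operatorname{Im}\psi|\le k^2\epsilon_1(k)$. Split the sum defining $\epsilon_1$ at a large fixed $|z|$, and apply the Schwarz inequality to the tail. For any $\varepsilon>0$ this gives $(\operatorname{Im}\psi)^2\le C_\varepsilon k^6+\varepsilon k^4\epsilon_2(k)$. So on $|k|\le k_0$ the integrand is at least
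$$cu\,\epsilon_2(k)e^{-\kappa uk^2/2}-u^2\big(C_\varepsilon k^4+\varepsilon k^2\epsilon_2(k)\big)e^{-\kappa uk^2/4}.$$
The ratio $\epsilon_2(ak)/\epsilon_2(k)$ lies between $1$ and $a^2$. The integral is therefore at least $(c-C\varepsilon)\sqrt u\,\epsilon_2(u^{-1/2})-C_\varepsilon$. Take $\varepsilon$ small. □

*Proof of Theorem 2.4.* (a) Take $u=(\varepsilon\log n)^2$ and $k=\lceil\varepsilon^{1/3}\log n\rceil$. For small fixed $\varepsilon$ and large $n$,
$$P\{\Pi_j^+=k,\ \Pi_j^-=0\}\ge e^{-C\varepsilon\log n}\big(c\varepsilon\log n/k\big)^k\ge n^{-1/20}.$$
By Lemma 5.1, $\max_jI_j\ge\varepsilon^{1/3}\log n$ with probability at least $1-Cn^{-1/10}$. By (5.1), $\max_jI_j^\circ\le C\varepsilon^{1/2}\log n$ with probability at least $1-n^{-1}$. For small $\varepsilon$ the two maxima differ by at least $c\log n$, whatever the coupling.

(b) Take $u=n^{1/10}$. Lemma 5.1, (5.1) and Chebyshev's inequality give
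$$\frac1J\sum_jI_j^2=\rho E|X(u)|+O_P(1),\qquad\frac1J\sum_j(I_j^\circ)^2=\rho E|B(\kappa u)|+O_P(1).$$
Under the assumed couplings the left sides differ by $O_P(n^\varepsilon u^{1/4})$. By Lemma 5.2,
$$\sum_{|z|\ge\sqrt u}z^2p(z)=O(u^{-1/4+10\varepsilon})$$
for every $\varepsilon>0$. This gives all moments of order below $5/2$.

(c) Let $\vartheta=n^{-1/4}$. Then $d_n\ge|Ee^{i\vartheta Y(n)}|-|Ee^{i\vartheta Z(n)}|$. For Poisson data, $Y(n)$ is a difference of independent Poisson variables whose means add up to $\rho E|X(n)|+O(1)$. Therefore
$$|Ee^{i\vartheta Y(n)}|\ge e^{-\vartheta^2(\rho E|X(n)|+C)/2},\qquad Ee^{i\vartheta Z(n)}=e^{-\vartheta^2\rho E|B(\kappa n)|/2}.$$
The claim follows from Lemma 5.2.

(d) By (4.4) and (4.8), we may compare the characteristic functions of $\Xi(n)$ and $\Xi^\circ(n)$ at $\vartheta$ instead, at a cost of $Cn^{-1/4}\log n$. The second of these is bounded below.

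Let $\eta^*$ be the difference of two independent copies of $\eta(0)$. Then $|Ee^{ik\eta(0)}|^2=1-vk^2+r(k)$, where
$$vk^2\ge r(k)=E\big[\cos(k\eta^*)-1+(k\eta^*)^2/2\big]\ge ck^2E\big[(\eta^*)^2;\ |k\eta^*|\ge1\big].$$
Put $k_y=\vartheta a_y(n)$. At least $\sqrt n$ sites have $|k_y|\ge c\vartheta$, and $\sum_yk_y^4\le Cn^{-1/2}$. Hence, for large $n$,
$$2\log\frac{|Ee^{i\vartheta\Xi(n)}|}{Ee^{i\vartheta\Xi^\circ(n)}}\ge\sum_y\big(r(k_y)-Ck_y^4\big)\ge cE\big[\eta(0)^2;\ \eta(0)\ge Cn^{1/4}\big]-Cn^{-1/2}.$$
This proves (d). □
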